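\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\def\O{\Omega}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\g{\gamma}
\def\e{\varepsilon}
\def\Wt{\widetilde W^{s,p}(\O)}

\begin{document}

\title[Interpolation and inner uniform domains]{The domains in which $(L^p(\O),W^{1,p}(\O))_{s,p}$ is the restricted fractional Sobolev space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Drelichman and Dur\'an gave a sufficient condition on a bounded domain $\O\subset\R^n$ for $(L^p(\O),W^{1,p}(\O))_{s,p}$ to equal the space $\Wt$ defined by the Gagliardo seminorm restricted to $|x-y|<d(x)/2$. We prove that this identity holds for all $s$ and $p$ if and only if $\O$ is inner uniform, with no a priori assumption on the bounded domain $\O$. We also prove the identity in every John domain when $sp$ is less than the Assouad codimension of the boundary, and show that it can fail at the endpoint. For a simply connected planar domain and any single pair with $p>2$ and $sp\le2$, it is equivalent to the John condition.
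\end{abstract}
\maketitle

\section{Introduction}

In this article we determine the bounded domains $\O\subset\R^n$ in which
\begin{equation}\label{id}
(L^p(\O),W^{1,p}(\O))_{s,p}=\Wt
\end{equation}
for all $0<s<1$ and $1\le p<\infty$. Here $\Wt$ consists of the functions $f\in L^p(\O)$ for which
$$
|f|_{\Wt}^p=\int_\O\int_{|x-y|<\frac{d(x)}2}\frac{|f(x)-f(y)|^p}{|x-y|^{n+sp}}\,dy\,dx
$$
is finite, $d(x)$ being the distance from $x$ to $\partial\O$.

In a Lipschitz domain both sides of \eqref{id} equal the usual space $W^{s,p}(\O)$, for which the integral is taken over $\O\times\O$. In a slit square the interpolation space can be larger than $W^{s,p}(\O)$. Drelichman and Dur\'an \cite{DD} showed that \eqref{id} remains true there, and more generally in the domains they call admissible. These carry, at every small scale, a Lipschitz partition of unity subordinate to a cover by uniformly John subdomains of that size. A weighted analogue holds in all bounded domains \cite{ADD}, but it concerns the norm of $d\,\nabla f$ in place of that of $\nabla f$. For \eqref{id} itself we know of no earlier necessary condition.

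Our main result (Theorem \ref{main}) is the equivalence, for an arbitrary bounded domain,
$$
\eqref{id}\text{ holds for all $s$ and $p$}\quad\Longleftrightarrow\quad\O\text{ is inner uniform.}
$$
Inner uniformity is the usual uniformity condition with distances measured inside $\O$ (Definition \ref{domains}). It already follows from \eqref{id} for one $p>n$ and all $s\le n/p$. Neither the restriction $p>n$ nor the endpoint $s=n/p$ can be dropped.

For restricted exponents we prove \eqref{id} in domains that are not inner uniform, and so not admissible (Theorem \ref{suff}). In particular, it holds in every John domain when $sp$ is less than the Assouad codimension of $\partial\O$, which is positive. It can fail when $sp$ equals that codimension. For simply connected planar domains, where \cite{DD} treats the uniform ones, we find that \eqref{id} holds in all John domains, and that in all other domains it fails for every pair with $p>2$ and $sp\le 2$.

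The main new point is the necessity of inner uniformity. Its proof has to allow for the fact that \eqref{id} may hold on a whole interval of values of $s$ and then fail at an exponent that depends on the geometry, much as in the theorem of Lions and Magenes on $H^{1/2}_{00}$ \cite{LM}. We find this exponent indirectly. From a failure of uniformity we construct a limit $k(t)$ of rescaled $K$-functionals that lies between two powers of $t$. For each $s$, the identity \eqref{id} forces $t^{-s}k(t)$ either to decay or to grow at a power rate as $t\to0$. At the critical value of $s$ it can do neither.

Section 2 collects definitions and elementary facts. Section 3 contains the proofs of sufficiency and necessity. In Section 4 we apply the results to John, planar and uniform domains and give the examples that show their sharpness.

\section{Notation and preliminaries}

In what follows $\O\subset\R^n$, $n\ge2$, is a bounded domain of diameter $D$, $x_*\in\O$ is a fixed point, $0<s<1$ and $1\le p<\infty$. Functions are real valued, $\|\cdot\|_p$ is the norm of $L^p(\O)$, and $f_B$ is the mean of $f$ on $B$. Sets such as $\{d>t\}$ are subsets of $\O$. The constants $C$ may depend on $\O$, $s$ and $p$, and vary from line to line.

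The inner distance $\rho(x,y)$ is the infimum of the lengths of the curves joining $x$ and $y$ in $\O$. The inner ball $B_\rho(x,t)=\{y:\rho(x,y)<t\}$ is a connected subset of $B(x,t)$. By compactness, for each $r>0$ the points of $\{d\ge r\}$ can be joined to $x_*$ by curves of bounded length within a fixed compact subset of $\O$.

\begin{defi}
For $f\in L^p(\O)$ and $t>0$ let
$$
K(t,f)=\inf\{\|f-h\|_p+t\|\nabla h\|_p: h\in W^{1,p}(\O)\}.
$$
The space $(L^p(\O),W^{1,p}(\O))_{s,p}$ is given by the norm $\|f\|_p+[f]_s$, where
$$
[f]_s^p=\int_0^\infty\big(t^{-s}K(t,f)\big)^p\,\frac{dt}t .
$$
\end{defi}

This is the usual real interpolation space, because Peetre's functional is comparable to $K(t,f)+\min\{1,t\}\|f\|_p$. The function $K$ is subadditive in $f$, nondecreasing and concave in $t$, and at most $\|f\|_p$.

\begin{defi}\label{domains}
Let $0<a\le1$. A curve $\g:[0,L]\to\O$, parametrized by arc length, is an \emph{$a$-carrot} if $d(\g(\tau))\ge a\tau$ for all $\tau$, and an \emph{$a$-cigar} if $d(\g(\tau))\ge a\min\{\tau,L-\tau\}$ for all $\tau$. The domain $\O$ is
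\begin{enumerate}
\item \emph{John} if, for some $a$, there is an $a$-carrot from every point to $x_*$;
\item \emph{inner uniform} \cite{V} if, for some $a$, any $x,y\in\O$ are joined by an $a$-cigar of length at most $\rho(x,y)/a$;
\item \emph{uniform} if the same holds with $|x-y|$ in place of $\rho(x,y)$.
\end{enumerate}
\end{defi}

The restricted seminorm appears in \cite{Dy}, where $\Wt=W^{s,p}(\O)$ is proved for Lipschitz domains, and in the fractional Poincar\'e inequalities of \cite{HV}. Prats and Saksman \cite{PS} extended that equality to uniform domains. For these, \eqref{id} can also be obtained by combining their result with the extension theorem of \cite{J} and the interpolation results of \cite{GKS}. We do not use these results below.

We will need inner versions of the corkscrew and Harnack chain conditions.
\begin{itemize}
\item[(P)] There are $0<c<1$ and $0<t_0\le d(x_*)$ such that every ball $B_\rho(x,t)$ with $t\le t_0$ contains a point $z$ with $d(z)\ge ct$.
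\item[(H)] For each $\Lambda\ge1$ there is $\Lambda'$ such that, whenever $d(x),d(y)\ge r>0$ and $\rho(x,y)\le\Lambda r$, the points $x,y$ are joined in $\{d\ge r/\Lambda'\}$ by a curve of length at most $\Lambda'r$.
\end{itemize}
The next lemma is standard; compare \cite{Lu} for (b) and \cite{AHMNT} for (c).

\begin{lemma}\label{geom}
\textup{(a)} Inner uniform domains are John. In a John domain there are $a,L_0>0$ such that an $a$-carrot of length $L_0$ starts at every point. In particular, \textup{(P)} holds.

\textup{(b)} If \textup{(P)} holds, then $|B_\rho(x,t)|\ge t^n/C$ for $t\le t_0$, and for some $\kappa\in(0,1]$,
\begin{equation}\label{porous}
|\{d<t\}\cap B(z,r)|\le C(t/r)^\kappa r^n\qquad(z\in\R^n,\ t,r>0).
\end{equation}

\textup{(c)} If \textup{(P)} and \textup{(H)} hold, then $\O$ is inner uniform.
\end{lemma}

\begin{proof}
(a) An $a$-cigar from $x$ to $x_*$ has length $L\le2D/a$. On its second half,
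$$
d(\g(\tau))\ge\max\{a(L-\tau),\,d(x_*)-(L-\tau)\}\ge a\,d(x_*)/2 .
$$
So it is a carrot with a constant independent of $x$. For the second claim, prolong a carrot ending at $x_*$ by a segment of length $L_0=d(x_*)/2$, and keep the initial part of length $L_0$.

(b) The first claim follows from (P) at scale $t/2$. Next, by (P), every cube of side $r\le t_0$ contains a ball of radius $cr/8$ that misses $\partial\O$. Hence there is an integer $m$ such that, when such a cube is cut into $m^n$ equal cubes, one of them misses $\partial\O$. By iteration, the part of $\partial\O$ in the cube is covered by $(m^n-1)^i$ cubes of side $m^{-i}r$, for every $i$. Taking $m^{-i}r\sim t$ gives \eqref{porous} for $t\le r\le t_0$, with $m^{n-\kappa}=m^n-1$. The case $t>r$ is trivial, and the case $r>t_0$ follows because $\O$ is bounded.

(c) By (P) and compactness, $\rho$ is bounded. After decreasing $c$ we may therefore use (P) for all $t\le\sup\rho$. Let $t=\rho(x,y)>0$. For $j\ge0$ choose $x_j\in B_\rho(x,2^{-j}t)$ with $d(x_j)\ge c2^{-j}t$, taking $x_j=x$ for large $j$, and choose $y_j$ in the same way. Use (H) with $\Lambda=3/c$ to join $x_{j+1}$ to $x_j$, $x_0$ to $y_0$, and $y_j$ to $y_{j+1}$. The arcs of index $j$ have length at most $C2^{-j}t$ and lie in $\{d\ge2^{-j}t/C\}$. Together they form the required cigar.
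\end{proof}

\section{Proof of the main results}

We compare $K$ with the two moduli defined by
\begin{align*}
\omega(t,f)^p&=t^{-n}\int_\O\int_{|x-y|<\min\{t,\,d(x)/2\}}|f(x)-f(y)|^p\,dy\,dx,\\
I(t,f)^p&=t^{-n}\int_\O\int_{B_\rho(x,t)}|f(x)-f(y)|^p\,dy\,dx .
\end{align*}
Both moduli are at most $C\|f\|_p$. Sums over $r$ will run over the dyadic numbers $r=2^i$, $i\in\Z$. By Fubini's theorem,
\begin{equation}\label{dyadic}
\sum_r\big(r^{-s}\omega(r,f)\big)^p\sim|f|^p_{\Wt}.
\end{equation}
In the following lemma, the inclusion in (a) is \cite[Theorem 3.1]{DD}, and (b) is the usual averaging argument in metric measure spaces (see \cite{GKS}).

\begin{lemma}\label{basic}
\textup{(a)} In every bounded domain, $\omega(t,f)\le CK(t,f)$, and therefore $(L^p(\O),W^{1,p}(\O))_{s,p}\subset\Wt$. Moreover,
$$
|h|_{\Wt}\le C\|d^{1-s}\nabla h\|_p\qquad(h\in W^{1,p}(\O)).
$$

\textup{(b)} If \textup{(P)} holds, then $K(t,f)\le CI(t,f)$ for $t\le t_0$.
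\end{lemma}

\begin{proof}
(a) If $d(x)>2|z|$, the segment $[x,x+z]$ lies in $\{d>|z|\}$. Integrating along it, we obtain
$$
\int_{\{d>2|z|\}}|h(x+z)-h(x)|^p\,dx\le|z|^p\int_{\{d>|z|\}}|\nabla h|^p .
$$
Integration over $|z|<t$ gives $\omega(t,h)\le Ct\|\nabla h\|_p$. Since $\omega(t,f-h)\le C\|f-h\|_p$, the first claim follows. Integration against $|z|^{-n-sp}\,dz$ gives the last one.

(b) Let $\phi(x,y)=(1-2\rho(x,y)/t)_+$. By Lemma \ref{geom}(b), $\int_\O\phi(x,z)\,dz\sim t^n$. Put $\Phi(x,y)=\phi(x,y)/\int_\O\phi(x,z)\,dz$. For $0<|x'-x|<\min\{d(x),t/2\}$ we have
$$
\Phi(x,y)+t\,\frac{|\Phi(x',y)-\Phi(x,y)|}{|x'-x|}\le Ct^{-n}\chi_{B_\rho(x,t)}(y).
$$
So $h(x)=\int_\O\Phi(x,y)f(y)\,dy$ is locally Lipschitz. Since $\int_\O\Phi(x,y)\,dy=1$,
$$
|f(x)-h(x)|+t|\nabla h(x)|\le Ct^{-n}\int_{B_\rho(x,t)}|f(x)-f(y)|\,dy\quad\text{a.e.},
$$
and we conclude by H\"older's inequality.
\end{proof}

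\subsection{Sufficiency}

We allow inner uniformity to fail on a small set at each scale.

\begin{defi}\label{codim}
Let $\beta>0$. We call $\O$ \emph{inner uniform up to codimension $\beta$} if there are constants $a,C$ and measurable sets $E_t\subset\O$, $0<t\le1$, such that:
\begin{enumerate}
\item if $\rho(x,y)<t$ and $x,y$ are not both in $E_t$, then they are joined by an $a$-cigar of length at most $t/a$;
\item $|E_t\cap B(z,r)|\le C(t/r)^\beta r^n$ for all $z\in\R^n$ and $r\ge t$.
\end{enumerate}
\end{defi}

An inner uniform domain has this property for every $\beta$, with $E_t=\emptyset$.

\begin{theorem}\label{suff}
Let $\O$ be a John domain that is inner uniform up to codimension $\beta$. Then \eqref{id} holds, with equivalent norms, whenever $sp<\beta$.
\end{theorem}

\begin{proof}
We use chains of balls, in the spirit of \cite{HV,PS}. The estimate on $E_t$ is a form of the fractional Hardy inequality in John domains; compare \cite{DLV,ADDLO}. Let $f\in\Wt$ and set
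$$
M_r(x)^p=r^{-2n}\int_{\O\cap B(x,2r)}\int_{|u-v|<\min\{r,\,d(u)/2\}}|f(u)-f(v)|^p\,dv\,du .
$$
By Fubini's theorem and Definition \ref{codim}(2),
\begin{equation}\label{M}
\|M_r\|_p\le C\omega(r,f),\qquad\|M_r\|_{L^p(E_t)}\le C\min\{1,(t/r)^{\beta/p}\}\,\omega(r,f).
\end{equation}

Let $\g$ be an $a$-carrot of length $L>0$ that starts at a Lebesgue point $x$ of $f$, and let $b=a/8$. We claim that
\begin{equation}\label{chain}
|f(x)-f_{B(\g(L),bL)}|\le C\sum_{r\le2L}M_r(x).
\end{equation}
Let $\tau_i=(1-b)^iL$ and $B_i=B(\g(\tau_i),b\tau_i)$. Since $B_i\subset B(x,2\tau_i)$, we have $f_{B_i}\to f(x)$. If $u\in B_i$ and $v\in B_{i+1}$, then $d(u)\ge7b\tau_i$ and
$$
|u-v|<3b\tau_i<\min\{\tau_i,d(u)/2\}.
$$
Hence $|f_{B_i}-f_{B_{i+1}}|\le CM_r(x)$ for the dyadic $r\in[\tau_i,2\tau_i)$. Each $r$ arises from a bounded number of indices $i$, so summing over $i$ gives \eqref{chain}.

Let $t\le\min\{1,t_0\}$ and let $x,y$ be Lebesgue points with $\rho(x,y)<t$. If they are not both in $E_t$, we apply \eqref{chain} to the two halves of the cigar that joins them:
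$$
|f(x)-f(y)|\le C\sum_{r\le t/a}\big(M_r(x)+M_r(y)\big).
$$
If both are in $E_t$, we bound $|f(x)|$ and $|f(y)|$ separately. The carrots of length $L_0$ from Lemma \ref{geom}(a) give $|f(x)|\le C\|f\|_p+C\sum_rM_r(x)$. Using $|B_\rho(x,t)|\le Ct^n$, $|E_t|\le Ct^\beta$ and \eqref{M}, we arrive at
$$
t^{-s}I(t,f)\le Ct^{\frac\beta p-s}\|f\|_p+C\sum_r\min\Big\{\Big(\frac rt\Big)^s,\Big(\frac tr\Big)^{\frac\beta p-s}\Big\}\,r^{-s}\omega(r,f).
$$
For dyadic $t$ the last sum is a convolution on $\Z$, and its kernel is summable because $0<s<\beta/p$. By \eqref{dyadic}, the $\ell^p$ norm of $t^{-s}I(t,f)$ over the dyadic $t\le\min\{1,t_0\}$ is at most $C(\|f\|_p+|f|_{\Wt})$. Lemma \ref{basic} finishes the proof.
\end{proof}

\subsection{Consequences of the identity for one pair}

Suppose that \eqref{id} holds for a pair $(s,p)$. Both spaces are complete and embed continuously in $L^p(\O)$, so their norms are equivalent by the closed graph theorem. By Lemma \ref{basic}(a) and the monotonicity of $K$, there is a constant $A$ such that
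\begin{equation}\label{hyp}
[f]_s+\sup_{t>0}t^{-s}K(t,f)\le A\big(\|f\|_p+\|d^{1-s}\nabla f\|_p\big)\qquad(f\in W^{1,p}(\O)).
\end{equation}

\emph{In the rest of this subsection we assume \eqref{hyp} and $p>n$.} Functions in $W^{1,p}(\O)$ are then continuous in $\O$. Put
$$
N_t(u)=t^{-n/p}\big(\|u\|_p+t\|\nabla u\|_p\big).
$$
Morrey's inequality in a ball gives a constant $C_0=C_0(n,p)$ with
\begin{equation}\label{ball}
|u(x)|\le C_0N_t(u)\qquad\text{if }d(x)\ge t .
\end{equation}
Our first goal is to remove the restriction on $d(x)$. The next lemma says that a function living very close to the boundary cannot oscillate much. It is essential that $\theta$ does not depend on $S$.

\begin{lemma}\label{key}
For each $\lambda\ge1$ there is $\theta=\theta(\lambda,A,n,s,p)\in(0,1)$ with the following property. Let $\Gamma\subset\O$ be connected, $0<t\le\theta$ and $S>0$, and suppose that
\begin{equation}\label{onG}
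\sup_\Gamma|u|\le SN_\tau(u)\qquad\text{for all }u\in W^{1,p}(\O),\ 0<\tau\le t .
\end{equation}
If $f\in W^{1,p}(\O)$ vanishes on $\{d>\theta t\}$ and $SN_t(f)\le\lambda$, then $\operatorname{osc}_\Gamma f\le1/2$.
\end{lemma}

\begin{proof}
Choose an integer $m$, then $\e\in(0,1)$, and then $\theta$, so that
$$
32\lambda m^{-1/p}<\tfrac12,\quad32m\e<\tfrac12,\quad3\lambda\e^{1-n/p}\le\tfrac18,\quad A\lambda(\theta^s+\theta^{1-s})<\e .
$$
Write $\mu=t^{n/p}/S$. By \eqref{hyp},
$$
K(t,f)\le A\big(t^s\|f\|_p+\theta^{1-s}t\|\nabla f\|_p\big)<\e\mu .
$$
So $f=g+h$ with $g,h\in W^{1,p}(\O)$ and $\|g\|_p+t\|\nabla h\|_p\le\e\mu$. It follows that $t\|\nabla g\|_p\le2\lambda\mu$ and $\|h\|_p\le2\lambda\mu$. Using \eqref{onG} at the smaller scale $\e t$, we get
$$
\sup_\Gamma|g|\le\e^{-n/p}(\e+2\lambda\e)\le\tfrac18 .
$$

Suppose that $\operatorname{osc}_\Gamma f>1/2$. Then $h(\Gamma)$ is an interval of length greater than $1/4$. It contains an interval of length $1/16$ that is disjoint from $(-\frac1{16},\frac1{16})$. Cut the latter into $m$ equal open intervals. By Chebyshev's inequality, one of them, $J$, satisfies
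$$
|h^{-1}(J)|\le m^{-1}(16\|h\|_p)^p .
$$
Let $\phi$ be the tent function of height $1$ with base $J$. Its slope is $32m$, and $\phi\circ h$ takes the value $1$ on $\Gamma$. Hence
$$
1\le SN_t(\phi\circ h)\le32\lambda m^{-1/p}+32m\e<1,
$$
a contradiction.
\end{proof}

\begin{prop}\label{one}
Condition \textup{(P)} holds. Moreover, $t_0$ can be chosen so that, for $t\le t_0$ and $h\in W^{1,p}(\O)$,
\begin{equation}\label{morrey}
|h(x)-h(y)|\le Ct^{1-n/p}\|\nabla h\|_{L^p(\O\cap B(x,4t))}\qquad\text{if }\rho(x,y)<3t .
\end{equation}
\end{prop}

\begin{proof}
Let $\theta$ correspond to $\lambda=2$ in Lemma \ref{key}, and put $S=8C_0\theta^{-n/p}$ and $t'=\min\{\theta,d(x_*)\}$. We first show that
\begin{equation}\label{GN}
\sup_\O|u|\le SN_t(u)\qquad(u\in W^{1,p}(\O),\ 0<t\le t').
\end{equation}
Let $\Gamma$ be a curve from an arbitrary point of $\O$ to $x_*$, and let $S_\Gamma(t)$ be the best constant in $\sup_\Gamma|u|\le S_\Gamma(t)N_t(u)$. By \eqref{ball}, $S_\Gamma(t)\le C_0<S$ for $t\le\min_\Gamma d$. Since $N_\tau\le\max\{t/\tau,\tau/t\}N_t$, the function $S_\Gamma$ is finite and continuous. It suffices to show that it does not reach $S$ in $(0,t']$.

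If it does, let $t$ be the first point where this happens. Then \eqref{onG} holds, and there is $u$ with $\max_\Gamma|u|=1$ and $N_t(u)\le2/S$. By \eqref{ball},
$$
|u|\le C_0N_{\theta t}(u)\le2C_0\theta^{-n/p}/S=\tfrac14\qquad\text{on }\{d>\theta t\},
$$
and this set contains $x_*$. So $f=(|u|-\frac14)_+$ satisfies the hypotheses of Lemma \ref{key}, while $\operatorname{osc}_\Gamma f=3/4$. This contradiction proves \eqref{GN}.

Next, for $x\in\O$ let $f=(1-\rho(x,\cdot)/t)_+$. Then $SN_t(f)\le\lambda$ for some $\lambda\ge1$ independent of $x$ and $t$. Let $c$ be the number that Lemma \ref{key} assigns to this $\lambda$, and let $t\le t_0:=\min\{c,t'\}$. If $d<ct$ throughout $B_\rho(x,t)$, then $f$ vanishes on $\{d>ct\}$, so $f(x_*)=0$, while $f(x)=1$. This contradicts Lemma \ref{key} with $\Gamma=\O$. Thus (P) holds.

Finally, we localize \eqref{GN} by truncation, a device used for Sobolev embeddings in \cite{Ko}. To prove \eqref{morrey} we may assume that $h(x)=0$ and $h(y)=1$. Then $h$ takes every value of $[0,1]$ in $B_\rho(x,3t)$. For each integer $m\ge1$ there is an open interval $J\subset[0,1]$ of length $1/m$ with $|h^{-1}(J)\cap B(x,4t)|\le Ct^n/m$. Let $\phi$ be the tent function of height $1$ with base $J$. Let $0\le\eta\le1$ be a $\frac1t$-Lipschitz function equal to $1$ on $B(x,3t)$ and to $0$ outside $B(x,4t)$. By \eqref{GN} for $u=\eta\cdot(\phi\circ h)$,
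$$
1\le CSm^{-1/p}+2mS\,t^{1-n/p}\|\nabla h\|_{L^p(\O\cap B(x,4t))}.
$$
We conclude by fixing $m$ so that $CSm^{-1/p}\le1/2$.
\end{proof}

\begin{remark}\label{fixed}
Integrating \eqref{morrey} gives $I(t,h)\le Ct\|\nabla h\|_p$, and hence $I(t,f)\le CK(t,f)$ for $t\le t_0$. Together with Lemma \ref{basic}, this yields a criterion for each fixed pair with $p>n$: the identity \eqref{id} holds if and only if (P) holds and
$$
\int_\O\int_\O\frac{|f(x)-f(y)|^p}{\rho(x,y)^{n+sp}}\,dy\,dx<\infty\qquad\text{for all }f\in\Wt .
$$
\end{remark}

From now on $c$ and $t_0$ are those of Proposition \ref{one}. We need a lower bound for the $K$-functional of a function with a jump.

\begin{lemma}\label{jump}
Let $t\le t_0$ and let $\Gamma\subset\O$ be a curve with endpoints $x,y\in\{d\ge ct\}$. Suppose that $v\in L^p(\O)$ is locally constant, with values in $\{0,1\}$, on
$$
V=\{z\in\O:\ d(z)>ct/2,\ \operatorname{dist}(z,\Gamma)<2t\},
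$$
and that $v(x)\ne v(y)$. Then $K(t,v)\ge t^{n/p}/C$.
\end{lemma}

\begin{proof}
Take points $x=w_0,\dots,w_m=y$ on $\Gamma$ with $\rho(w_i,w_{i+1})<t$. By (P) there are $z_i\in B_\rho(w_i,t)$ with $d(z_i)\ge ct$, and we take $z_0=x$ and $z_m=y$. Each ball $B(z_i,ct/2)$ lies in $V$, so $v$ is constant on it. For some $i$ we have $|v(z_i)-v(z_{i+1})|=1$, and $\rho(z_i,z_{i+1})<3t$. Given $h\in W^{1,p}(\O)$, we apply Morrey's inequality to $v-h$ in the two balls, and \eqref{morrey} to $h$:
\begin{align*}
1&\le|(v-h)(z_i)|+|h(z_i)-h(z_{i+1})|+|(v-h)(z_{i+1})|\\
&\le Ct^{-n/p}\big(\|v-h\|_p+t\|\nabla h\|_p\big).\qedhere
\end{align*}
\end{proof}

In the other direction, \eqref{hyp} bounds $K$ on a whole range of scales by its values at the two ends. We use the cut-off functions $\zeta_\tau=\min\{1,(2-d/\tau)_+\}$.

\begin{lemma}\label{ends}
Let $v\in L^p(\O)\cap W^{1,p}(\{d>\delta\})$ and $G=\|\nabla v\|_{L^p(\{d>\delta\})}$. Then, for $\delta<\tau<\sigma\le D$,
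$$
\Big(\int_\tau^\sigma\big(\ell^{-s}K(\ell,v)\big)^p\,\frac{d\ell}\ell\Big)^{1/p}\le C\big(\tau^{-s}K(\tau,v)+\sigma^{-s}K(\sigma,v)+\sigma^{1-s}G\big),
$$
where $C$ does not depend on $v$, $\delta$, $\tau$ or $\sigma$.
\end{lemma}

\begin{proof}
Choose $u_\tau\in W^{1,p}(\O)$ with $\|v-u_\tau\|_p+\tau\|\nabla u_\tau\|_p\le2K(\tau,v)$. Since $1-\zeta_\tau$ vanishes on $\{d\le\tau\}$, the function $h_\tau=\zeta_\tau u_\tau+(1-\zeta_\tau)v$ belongs to $W^{1,p}(\O)$. We have $\|v-h_\tau\|_p\le2K(\tau,v)$ and
$$
\nabla h_\tau=F_\tau+(1-\zeta_\tau)\nabla v,\qquad F_\tau=\zeta_\tau\nabla u_\tau+(u_\tau-v)\nabla\zeta_\tau .
$$
The field $F_\tau$ vanishes on $\{d>2\tau\}$, and $\|F_\tau\|_p\le2K(\tau,v)/\tau$.

Define $h_\sigma$ in the same way and let $f=h_\tau-h_\sigma$. Then $\|f\|_p\le4K(\sigma,v)\le4D^s\sigma^{-s}K(\sigma,v)$ and
$$
\nabla f=F_\tau-F_\sigma+(\zeta_\sigma-\zeta_\tau)\nabla v .
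$$
The last term vanishes on $\{d>2\sigma\}$. So \eqref{hyp} gives
$$
[f]_s\le C\big(\tau^{-s}K(\tau,v)+\sigma^{-s}K(\sigma,v)+\sigma^{1-s}G\big).
$$
Since $v=f+(v-h_\tau)+h_\sigma$, we also have
$$
K(\ell,v)\le K(\ell,f)+2K(\tau,v)+\ell\big(2K(\sigma,v)/\sigma+G\big).
$$
It remains to multiply by $\ell^{-s}$ and take norms in $L^p((\tau,\sigma),d\ell/\ell)$.
\end{proof}

\subsection{The characterization}

\begin{theorem}\label{main}
For a bounded domain $\O\subset\R^n$ the following are equivalent:
\begin{enumerate}
\item[(i)] $\O$ is inner uniform;
\item[(ii)] \eqref{id} holds for all $0<s<1$ and $1\le p<\infty$;
\item[(iii)] for some $p>n$, \eqref{id} holds for all $0<s\le n/p$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{geom}(a) and Theorem \ref{suff}, (i) implies (ii), which trivially implies (iii). Assume (iii). Proposition \ref{one}, used with $s=n/p$, gives (P) and fixes $c$ and $t_0$. By Lemma \ref{geom}(c) it remains to prove (H).

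Suppose that (H) fails for some $\Lambda$. Then for each integer $j\ge1$ there are $r_j\le D$ and points $x_j,y_j\in\{d\ge r_j\}$ with $\rho(x_j,y_j)\le\Lambda r_j$ that cannot be joined in $\{d\ge r_j/j\}$ by a curve of length at most $jr_j$. Let $B_j=B(x_j,(\Lambda+5)r_j)$. Below, constants may depend on $\Lambda$ but not on $j$.

\medskip
\emph{Step 1: test functions.} Fix $\e\in(0,1)$ and suppose that $x_j$ and $y_j$ lie in the same component of $B_j\cap\{d>\e r_j\}$. This component is covered by at most $C\e^{-n}$ balls of radius $\e r_j/2$ centered in it. A chain of these balls yields a curve from $x_j$ to $y_j$ in $\{d>\e r_j/2\}$ of length at most $C\e^{1-n}r_j$. For large $j$ this is impossible.

So, after discarding finitely many $j$, there are $\e_j\to0$ such that $x_j$ and $y_j$ lie in different components of $B_j\cap\{d>\e_jr_j\}$. Let $U_j$ be the component that contains $x_j$. Let $0\le\eta_j\le1$ be $r_j^{-1}$-Lipschitz, equal to $1$ on $B(x_j,(\Lambda+3)r_j)$ and to $0$ outside $B(x_j,(\Lambda+4)r_j)$. Put $v_j=\eta_j\chi_{U_j}$. This function is locally Lipschitz on $\{d>\e_jr_j\}$, and
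$$
\|v_j\|_p\le Cr_j^{n/p},\qquad G_j:=\|\nabla v_j\|_{L^p(\{d>\e_jr_j\})}\le Cr_j^{n/p-1}.
$$

\medskip
\emph{Step 2: the limit function.} The functions
$$
k_j(t)=r_j^{-n/p}K(tr_j,v_j)
$$
are concave and uniformly bounded on $(0,\infty)$. A subsequence therefore converges locally uniformly to a continuous function $k$. Note that $k$ does not depend on $s$. Let $t_1=t_0/D\le1$. We claim that
\begin{equation}\label{powers}
t^{n/p}/C\le k(t)\le Ct^{\kappa/p}\qquad(0<t\le t_1).
\end{equation}
Fix $t$ and take $j$ so large that $\e_j<ct/2$. For the lower bound, apply Lemma \ref{jump} to $v_j$ at scale $tr_j$, with a curve of length less than $(\Lambda+1)r_j$ from $x_j$ to $y_j$. The corresponding set $V$ lies in $\{d>\e_jr_j\}\cap\{\eta_j=1\}$, so the lemma applies. For the upper bound, test $K$ with $h=(1-\zeta_{tr_j})v_j$ and use \eqref{porous}:
$$
K(tr_j,v_j)\le2|B_j\cap\{d\le2tr_j\}|^{1/p}+tr_jG_j\le Ct^{\kappa/p}r_j^{n/p}.
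$$

Now let $0<s\le n/p$ and $0<t<T\le t_1$. Apply Lemma \ref{ends} to $v_j$ with $\delta=\e_jr_j$, $\tau=tr_j$ and $\sigma=Tr_j$. Divide by $r_j^{n/p-s}$ and let $j\to\infty$. The term containing $G_j$ contributes at most $CT^{1-s}$, which by \eqref{powers} is at most $CT^{-s}k(T)$. Writing $\psi_s(t)=(t^{-s}k(t))^p$, we obtain
\begin{equation}\label{dich}
\int_t^T\psi_s(\ell)\,\frac{d\ell}\ell\le C_s\big(\psi_s(t)+\psi_s(T)\big)\qquad(0<t<T\le t_1).
\end{equation}

\medskip
\emph{Step 3: the critical exponent.} Let $s_*$ be the supremum of the $s>0$ for which $\int_0^{t_1}\psi_s\,d\ell/\ell<\infty$. By \eqref{powers}, $\kappa/p\le s_*\le n/p$. So \eqref{dich} holds for $\psi=\psi_{s_*}$, with some constant $C_*$.

Suppose first that $\Phi(T)=\int_0^T\psi\,d\ell/\ell$ is finite. Then $\liminf_{t\to0}\psi(t)=0$, and \eqref{dich} gives $\Phi(T)\le C_*\psi(T)=C_*T\Phi'(T)$. Thus $T^{-1/C_*}\Phi(T)$ is nondecreasing, and $\Phi(T)\le CT^{1/C_*}$. Summing over dyadic intervals, we find that $\int_0^{t_1}\psi_s\,d\ell/\ell<\infty$ whenever $(s-s_*)p<1/C_*$. This contradicts the definition of $s_*$.

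Suppose instead that $\Psi(t)=\int_t^{t_1}\psi\,d\ell/\ell\to\infty$ as $t\to0$. For small $t$, \eqref{dich} gives $\Psi(t)\le2C_*\psi(t)=-2C_*t\Psi'(t)$. Thus $t^{1/(2C_*)}\Psi(t)$ is nonincreasing near $0$, and there $\Psi(t)\ge t^{-1/(2C_*)}/C$. On the other hand, for $0<s<s_*$,
$$
\Psi(t)\le t^{-(s_*-s)p}\int_0^{t_1}\psi_s\,\frac{d\ell}\ell,
$$
and the last integral is finite. For $s$ close to $s_*$ the two bounds are incompatible. Hence (H) holds.
\end{proof}

By \cite[Theorem 3.2]{DD}, admissible domains satisfy (ii). They are therefore inner uniform, and Theorem \ref{suff} covers all of them.

\section{Examples}

We begin with arbitrary John domains and two examples among them. We then characterize the simply connected planar domains in which \eqref{id} holds, and the domains in which both spaces equal $W^{s,p}(\O)$.

\begin{prop}\label{john}
Let $\O$ be a John domain, and suppose that \eqref{porous} holds with an exponent $\beta>0$ in place of $\kappa$. Then \eqref{id} holds whenever $sp<\beta$.
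\end{prop}

\begin{proof}
Take $E_t=\{d<2t\}$ in Definition \ref{codim}. If $\rho(x,y)<t$ and $d(x)\ge2t$, then the segment $[x,y]$ is a $1$-cigar. So Theorem \ref{suff} applies.
\end{proof}

By Lemma \ref{geom} such a $\beta$ always exists. The definition of the Assouad dimension by covers shows that every $\beta<n-\dim_A\partial\O$ is allowed.

In the next two examples $Q=(-1,1)^n$, and $\O=Q\setminus F$ is a domain with $F$ a compact subset of $\{x_n=0\}$. Any such domain is John: each point is joined by a segment to the center of the upper or lower half of $Q$, and from there by a fixed curve to $x_*$. Proposition \ref{john} applies with $\beta=1$. For $k\ge3$ we write $z_k=2^{-k}e_1$ and $\delta_k=4^{-k}$.

\begin{example}[Failure at $sp=\beta$]\label{sieve}
Let $r_k=2^{-k-2}$ and
$$
F=\{0\}\cup\bigcup_k\big((\delta_k\Z^{n-1}\times\{0\})\cap B(z_k,r_k)\big).
$$
Then \eqref{id} holds for $sp<1$. We show that it fails for $sp=1$, for every $p>1$.

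Since $F$ is countable, almost every line parallel to an axis misses it, and $W^{1,p}(\O)=W^{1,p}(Q)$. The interpolation space is therefore $W^{s,p}(Q)$. Let
$$
f_k(x)=\eta_k(x)\min\{1,(x_n)_+/\delta_k\},
$$
where $0\le\eta_k\le1$ is $4/r_k$-Lipschitz, equals $1$ on $B(z_k,r_k/4)$ and vanishes outside $B(z_k,r_k/2)$. Take $k$ large. On the support of $f_k$ we have $d\le r_k$, and $d\le C\delta_k$ where $0<x_n<\delta_k$. Hence, for $s=1/p$,
$$
\|f_k\|_p^p+\|d^{1-s}\nabla f_k\|_p^p\le Cr_k^{n-1}.
$$
On the other hand, the pairs $x,y\in B(z_k,r_k/4)$ with $x_n>\delta_k$ and $y_n<0$ give
$$
|f_k|^p_{W^{s,p}(Q)}\ge C^{-1}r_k^{n-1}\log(r_k/\delta_k).
$$
Since $r_k/\delta_k\to\infty$, \eqref{hyp} fails.
\end{example}

\begin{example}[Sharpness of condition (iii)]\label{doors}
Let
$$
F=\{x\in\overline Q:\ x_n=0,\ x_1\ge0\}\setminus\bigcup_kB(z_k,\delta_k),
$$
a slit with a sequence of small holes. The domain $\O$ is not inner uniform. Indeed, the points $z_k\pm3^{-k}e_n$ are at inner distance $2\cdot3^{-k}$. For large $k$, a curve of comparable length joining them must cross the $k$-th hole, where $d\le4^{-k}$.

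However, $\O$ is inner uniform up to codimension $\beta$ for every $\beta<n$. Take $E_t=\O\cap\bigcup_kB(z_k,2t)$. Then $|E_t\cap B(z,r)|\le Ct^n\log(2r/t)$ for $r\ge t$, which gives condition (2) of Definition \ref{codim}. To check (1), let $\rho(x,y)<t\le1$. Two points in the same closed half of $Q$ are joined by a cigar in that half, of length comparable to their distance. If $x$ and $y$ are in different halves, a curve of length less than $t$ between them meets $\{x_n=0\}$ at a point $w$. If $w$ lies in a hole with $\delta_k<t$, then $x,y\in E_t$. Otherwise there is $w'\in\O\cap\{x_n=0\}$ with $|w-w'|\le Ct$ and $d(w')\ge t/2$. The cigars from $x$ to $w'$ and from $w'$ to $y$ then form a single cigar of length at most $Ct$, by the computation in Lemma \ref{geom}(a).

By Theorem \ref{suff}, \eqref{id} holds whenever $sp<n$. So in Theorem \ref{main}(iii) we cannot allow $p\le n$, even with all $s\in(0,1)$, and we cannot omit $s=n/p$.
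\end{example}

For planar domains we use two known facts. Let $\O\subset\R^2$ be bounded and simply connected. A \emph{straight crosscut} is an open segment in $\O$ with endpoints on $\partial\O$; it divides $\O$ into two components. First, $\O$ is John if and only if there is $C$ such that, for every straight crosscut of length $\delta$, one of the components has diameter at most $C\delta$ (see \cite{NV} and \cite[Section 5.2]{Po}). Second, if $\O$ is John then it is inner uniform (see \cite{V}). The test function below is of the kind used by Buckley and Koskela \cite{BK} for the Sobolev--Poincar\'e inequality.

\begin{prop}\label{plane}
For a bounded simply connected domain $\O\subset\R^2$ the following are equivalent:
\begin{enumerate}
\item[(i)] $\O$ is John;
\item[(ii)] \eqref{id} holds for all $s$ and $p$;
\item[(iii)] \eqref{id} holds for one pair with $p>2$ and $sp\le2$.
\end{enumerate}
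\end{prop}

\begin{proof}
By Theorem \ref{main} we need only show that (iii) implies (i). Consider a straight crosscut of length $\delta$ with an endpoint $z$. It lies in $B(z,\delta)$. Since $\O$ is bounded, it suffices to treat small $\delta$. Let $U$ be the component that does not contain $x_*$, and let $R=\sup_{x\in U}|x-z|$. We will show that $R\le C\delta$, so we may assume that $R\ge16\delta/c$.

Take $w\in U$ with $|w-z|>3R/4$. For $t\le\min\{R/2,t_0\}$ the connected set $B_\rho(w,t)$ misses the crosscut and so lies in $U$. By Proposition \ref{one}, $U$ then contains a point of $\{d\ge ct\}$. For fixed $t$, compactness shows that no sufficiently short crosscut separates such a point from $x_*$. Hence $R\to0$ uniformly as $\delta\to0$, and we may assume that $R\le2t_0$.

The function $f(x)=\chi_U(x)\min\{1,(|x-z|/\delta-1)_+\}$ belongs to $W^{1,p}(\O)$. It satisfies $\|f\|_p^p\le CR^2$ and $\|d^{1-s}\nabla f\|_p^p\le C\delta^{2-sp}$. On $\{d>2\delta\}$ it equals $\chi_U$ and is locally constant. So Lemma \ref{jump} gives $K(t,f)\ge t^{2/p}/C$ for $4\delta/c\le t\le R/2$, and by \eqref{hyp},
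$$
\int_{4\delta/c}^{R/2}t^{2-sp}\,\frac{dt}t\le C\big(R^2+\delta^{2-sp}\big).
$$
The left side is at least $R^{2-sp}/C$, so it absorbs the term $CR^2$ when $\delta$ is small. Since $sp\le2$, it is also at least $\delta^{2-sp}\log\frac{cR}{8\delta}$. Therefore $R\le C\delta$.
\end{proof}

\begin{prop}\label{uniform}
A bounded domain $\O\subset\R^n$ is uniform if and only if
$$
(L^p(\O),W^{1,p}(\O))_{s,p}=\Wt=W^{s,p}(\O)\qquad\text{for all $s$ and $p$.}
$$
\end{prop}

\begin{proof}
If $\O$ is uniform, Theorem \ref{suff} gives the first equality. Since $\rho(x,y)\sim|x-y|$, the bound for $I(t,f)$ in its proof also gives the second one, which is the result of \cite{PS} recalled above.

Conversely, the first equality makes $\O$ inner uniform by Theorem \ref{main}. It remains to bound $R=\rho(x,y)$ by a multiple of $r=|x-y|$. As $\rho$ is bounded, we may assume that $0<r\le\min\{t_0,R/4\}$. Fix $s$ and $p$ with $sp>n$, and let $f=(1-\rho(x,\cdot)/R)_+$. Then $K(t,f)\le C\min\{1,t/R\}R^{n/p}$, so $\|f\|_p+[f]_s\le CR^{n/p-s}$. Moreover, $f\ge3/4$ on $B_\rho(x,r)$ and $f\le1/4$ on $B_\rho(y,r)$, and both balls have measure at least $r^n/C$. By the equivalence of norms,
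$$
r^{n-sp}\le C|f|^p_{W^{s,p}(\O)}\le CR^{n-sp},
$$
and therefore $R\le Cr$.
\end{proof}

\end{document}
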